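\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{The Kac--Weisfeiler theorem for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

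\begin{abstract}
We extend the reduction theorem of Kac and Weisfeiler to smooth modules over an affine Lie algebra, at any non-critical integral level and in any characteristic $p$ greater than the Coxeter number. If a $p$-character lies in the loop algebra of a Levi subalgebra $\fl\subset\g$ and acts invertibly on the loops in $\g/\fl$, then Wakimoto induction from $\fl$ is an equivalence of categories. This classifies the absolutely irreducible smooth modules with split regular semisimple $p$-character.
\end{abstract}

\maketitle

\section{Introduction}

Representations of a Lie algebra in characteristic $p$ are sorted by their $p$-character, and the first step in their study is to remove its semisimple part. Let $G$ be a simple, simply connected group over an algebraically closed field $\kk$ whose characteristic $p$ is greater than the Coxeter number. We identify its Lie algebra $\g$ with $\g^*$ by the normalized invariant form $(\,|\,)$. Let $P=LU$ be a standard parabolic subgroup, with Lie algebra $\fp=\fl\oplus\fu$, and put
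\[
\delta(\nu)=\det(\ad\nu|_{\fu}),\qquad \nu\in\fl .
\]

\begin{thm}[Kac--Weisfeiler \cite{KW}, Friedlander--Parshall \cite{FP}]\label{thm:KW}
If $\delta(\nu)\neq0$, parabolic induction is an equivalence from $\fl$-modules with $p$-character $\nu$ to $\g$-modules with $p$-character $\nu$.
\end{thm}

In particular, for a regular semisimple $p$-character the irreducible modules are the baby Verma modules. Chaffe and Topley \cite{CT} have obtained such a reduction for truncated current algebras, which are still finite-dimensional.

For the affine Lie algebra $\hat\g$, parabolic induction is replaced by the construction of Wakimoto and Feigin--Frenkel \cite{Wa,FF}. Arakawa and Wang \cite{AW} showed that it respects $p$-centres, and they introduced baby Wakimoto modules as the counterpart of baby Verma modules. This raises the problem of whether Theorem \ref{thm:KW} holds for $\hat\g$. The earlier results known to us concern highest weight modules. A theorem of Mathieu \cite{Ma} says, in the reformulation of \cite{AW}, that the baby Wakimoto module of highest weight $-\rho$ at the critical level is irreducible. Dhillon and Losev \cite[\S8]{DL} compare Verma and Wakimoto modules of sufficiently generic highest weight. A general $p$-character is a Laurent series and is compatible with no loop grading, so neither highest weight arguments nor dimension counts are available.

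We solve the problem at all non-critical integral levels. Throughout the paper,
\[
\kappa\in\Fp,\qquad \kappa+h^\vee\neq0,\qquad F=\kk((z)),
\]
where $h^\vee$ is the dual Coxeter number. Let $\hat\fl$ be the central extension of $\fl((t))$ defined by the form $(\kappa+h^\vee)(\,|\,)-\frac12\mathrm{Kil}_\fl$, where $\mathrm{Kil}_\fl$ is the Killing form. For $\fl=\g$ this form is $\kappa(\,|\,)$. The central element always acts by $1$, and we write $x_n=x\otimes t^n$. A module is \emph{smooth} if each vector is killed by $t^n\fl[[t]]$ for some $n$. It has \emph{$p$-character} $\nu\in\fl(F)$ if
\[
\sum_{n\in\mathbb Z}\bigl(x_n^p-(x^{[p]})_{pn}\bigr)z^{-pn-p}=(\nu|x)^p\qquad(x\in\fl).
\]
Let $\Mod_\nu(\hat\fl)$ be the category of smooth modules with $p$-character $\nu$.

Let $\fp^-$ be the opposite parabolic subalgebra, and consider
\[
Y=T^*U\times\fl\simeq U\times\fp^-,\qquad \mu:Y\to\g,\quad (u,x)\mapsto\Ad(u)x .
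\]
For each $\eta\in T^*U(F)$, the $\beta\gamma$-system $M$ of $U$ has a unique irreducible module $M_\eta$ with $p$-character $\eta$. For a smooth $\hat\fl$-module $N$, the Wakimoto construction makes $M_\eta\otimes N$ a $\hat\g$-module. Our main result is the following.

\begin{thm}\label{thm:main}
Let $y=(\eta,\nu)\in Y(F)$ and $\chi=\mu(y)$. If the Laurent series $\delta(\nu)$ is nonzero, then
\[
\Mod_\nu(\hat\fl)\longrightarrow\Mod_\chi(\hat\g),\qquad N\longmapsto M_\eta\otimes N,
\]
is an equivalence of categories.
\end{thm}

If $\eta$ is the zero covector at the identity, then $\chi=\nu$, as in Theorem \ref{thm:KW}. No condition is placed on the order or the leading coefficient of $\nu$.

Now let $P$ be the Borel subgroup, so that $\fl=\h$ is the Cartan subalgebra, with basis the simple coroots $h_i$. For $\lambda\in\h(F)$ write $(\lambda|h_i)=\sum\lambda_{i,n}z^{-n-1}$. There is a unique irreducible smooth $\hat\h$-module $\pi_\lambda$ on which $h_{i,n}^p=\lambda_{i,n}^p$ for $p\nmid n$ and $h_{i,n}=\lambda_{i,n}$ for $p\mid n$.

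\begin{cor}\label{cor:class}
Let $\nu\in\h(F)$ be regular and let $\chi=\mu(\eta,\nu)$. The $\hat\g$-modules $M_\eta\otimes\pi_\lambda$, where $\lambda$ runs over the solutions of
\begin{equation}\label{eq:AS}
\lambda_{i,n}^p-\lambda_{i,pn}=\nu_{i,n}^p\qquad\text{for all } i,n,
\end{equation}
are irreducible and pairwise non-isomorphic. They are exactly the irreducible objects of $\Mod_\chi(\hat\g)$ whose endomorphisms are scalars. If $\kk$ is uncountable, they are all the irreducible objects.
\end{cor}

Up to conjugation by $G(\kk)$, this covers every split regular semisimple $\chi\in\g(F)$; see Remark \ref{rem:conj}.

Both results come from a statement about vertex algebras. Let $V=V(\g)$ and $V(\fl)$ be the vacuum modules of $\hat\g$ and $\hat\fl$. Let $Z\subset V$ and $Z'\subset M\otimes V(\fl)$ be the $p$-centres, and let $d\in Z'$ be the element corresponding to $\delta$.

\begin{thm}\label{thm:iso}
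The Wakimoto homomorphism induces an isomorphism of vertex algebras
\[
Z'[d^{-1}]\otimes_ZV\xrightarrow{\ \sim\ }\bigl(M\otimes V(\fl)\bigr)[d^{-1}].
\]
\end{thm}

This should be compared with the relation between $U(\g)$ and differential operators on the flag variety over their $p$-centres in \cite{BMR}.

We outline the proof. On symbols, Theorem \ref{thm:iso} only says that $\mu$ is \'etale where $\delta\ne0$. This expresses each free field as an infinite series in the currents and $d^{-1}$, and the difficulty is to obtain a finite expression. For $\mathfrak{sl}_2$ we find one by means of the $p$-curvature of a Knizhnik--Zamolodchikov connection. In general, the rank one case gives an action of the Weyl group on a localization of the free field algebra. After clearing denominators, the symbol of an invariant is a function on the arc space of $\g$ which is regular outside codimension two. It therefore extends, and the invariant lies in $V$. Galois descent concludes the argument. The reduction to rank one by intersecting free field realizations is familiar from the study of centres \cite{Fr,DL}. The spectrum of the $p$-curvature of the usual Knizhnik--Zamolodchikov connections was computed by Etingof and Varchenko \cite{EV}; we need an exact identity over an enveloping algebra, and we prove it directly.

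Section \ref{sec:ff} sets up the free field realizations. Section \ref{sec:crit} reduces Theorem \ref{thm:iso} to a statement at the generic point of $Y$. Section \ref{sec:sl2} treats $\mathfrak{sl}_2$, and Section \ref{sec:ext} contains the extension argument. The main results are proved in Section \ref{sec:proof}, and Section \ref{sec:open} lists the cases that we do not treat. The appendix recalls a standard fact on Weyl algebras.

\section{Free field realizations}\label{sec:ff}

The material of this section is essentially known; see \cite{AW}, \cite[Ch.~6]{Fr} and \cite[\S\S4--5]{DL}. We derive the precise forms that we use.

\subsection{Moment maps}
Let $H$ be the maximal torus, $W$ the Weyl group and $\Pi$ the set of simple roots. For $I\subset\Pi$, let $L_IU_I$ be the corresponding parabolic subgroup and let $Y_I=U_I\times\fp_I^-$. For $I\subset J$ put
\[
\mu_{IJ}:Y_I\to Y_J,\qquad (uu',x)\mapsto(u,\Ad(u')x),
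\]
where $u\in U_J$ and $u'\in U_I\cap L_J$. Put also $\delta_{IJ}(u,x)=\det(\ad x|_{\fp_J^-/\fp_I^-})$. We drop the index $J$ when $J=\Pi$, in which case $Y_J=\g$. Computing the differential shows that $\mu_{IJ}$ is \'etale on $\{\delta_{IJ}\ne0\}$.

The action of $G$ on its partial flag variety gives vector fields $\xi_x$, $x\in\g$, on the big cell $U_I$. The $\xi_e$ with $e\in\fu_I$ trivialize the tangent bundle. We identify $Y_I$ with $T^*U_I\times\fl_I$ so that $\mu_I^*e$ is the symbol of $\xi_e$ for $e\in\fu_I$, and the second projection is the Levi component. Then $\mu_{IJ}$ is the product of the identity of $T^*U_J$ and the map $\mu_I$ of the group $L_J$. The ring $\cO(Y_I)$ is graded by the degree along $\fp_I^-$, and $\delta_{IJ}$ is homogeneous.

\subsection{Vertex algebras and their $p$-centres}
Write $U_I$ as a product of root subgroups in some order, and let $c_\alpha$ be the resulting coordinates. The $\beta\gamma$-system $M_I$ is generated by fields
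\[
a_\alpha(z)=\sum a_{\alpha,n}z^{-n-1},\qquad c_\alpha(z)=\sum c_{\alpha,n}z^{-n},
\]
whose only nonzero commutators are $[a_{\alpha,n},c_{\alpha,-n}]=1$. Put
\[
V_I=M_I\otimes V(\fl_I),\qquad V_\Pi=V .
\]
A $V_I$-module is the same as a space with commuting smooth actions of this Weyl algebra and of $\hat\fl_I$. For vertex algebras in characteristic $p$ we refer to \cite{AW,JLM}. The translation operator $T$ has divided powers $T^{(n)}$, so $T^p=0$.

The algebra $V_I$ is graded by the weights of $H$ and by conformal weight. The $c_\alpha$ have conformal weight $0$, and the other generators have conformal weight $1$. It also has the PBW filtration, in which the modes of the $c_\alpha$ have degree $0$ and those of the other generators have degree $1$. We write $\deg$ for the degree and $\sigma$ for the symbol. Then
\[
\gr V_I=\cO(Y_{I,\infty}),
\]
where $X_\infty$ denotes the arc space of $X$.

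The $p$-centre $Z_I$ is the image of an injective $p$-linear ring homomorphism $\iota$ from $\cO(Y_{I,\infty})$ to the centre of $V_I$ \cite[\S\S2.3, 3.1]{AW}. It is given by
\[
\iota(a_\alpha)=a_{\alpha,-1}^p\vac,\quad \iota(c_\alpha)=c_{\alpha,0}^p\vac,\quad \iota(x)=\bigl(x_{-1}^p-(x^{[p]})_{-p}\bigr)\vac
\]
for $x\in\fl_I$, and by $\iota(\partial^{(n)}f)=T^{(pn)}\iota(f)$. The fields of these three elements are
\[
a_\alpha(z)^p,\qquad c_\alpha(z)^p,\qquad \sum_n\bigl(x_n^p-(x^{[p]})_{pn}\bigr)z^{-pn-p}.
\]
A $V_I$-module has \emph{$p$-character} $y\in Y_I(F)$ if the field of $\iota(f)$ acts on it by $f(y)^p$ for all $f\in\cO(Y_I)$.

We always regard $V_I$ as an $\cO(Y_I)$-module through $\iota$. If $f$ is homogeneous, then $\iota(f)$ has symbol $f^p$ and conformal weight $p\deg f$.

\subsection{The Wakimoto homomorphism}
The elements of $V_I$ of conformal weight $1$ and degree $0$ are the $1$-forms on $U_I$. If $\omega$ is such a form and $w\in M_I$ has conformal weight $1$ and symbol a vector field $\xi$, then $w_{(1)}\omega=\omega(\xi)$.

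\begin{prop}\label{prop:wak}
There is a unique homomorphism $\varphi_I:V\to V_I$ which preserves the two gradings and the filtration, and whose associated graded map is the pull-back by $\mu_I$ on arc spaces.
\end{prop}

\begin{proof}
For $x$ in a Chevalley basis, fix a lift $w_x$ of $\mu_I^*x$ with the same weights and with integer coefficients. We must have $\varphi_I(x)=w_x+\omega_x$ for a $1$-form $\omega_x$. The $H$-weights of $1$-forms are sums of negative roots, so $\omega_e=0$ for $e\in\fu_I$. The relation $e_{(1)}x=\kappa(e|x)\vac$ then gives
\[
\omega_x(\xi_e)=\kappa(e|x)-(w_e)_{(1)}w_x\qquad(e\in\fu_I).
\]
This determines $\omega_x$, which proves uniqueness.

Over $\mathbb C$, a homomorphism with the stated properties exists at every level \cite[Theorem 6.3.1]{Fr}. Choose an integer level lifting $\kappa$. The $\xi_e$ form a frame over $\mathbb Z$, so the same formula shows that the $\omega_x$ are $p$-integral. We can therefore reduce modulo $p$.
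\end{proof}

Through the currents $\varphi_I(e)$, $e\in\fu_I$, the space $M_I$ is the $\fu_I((t))$-module induced from the $\fu_I[[t]]$-module $\cO(U_{I,\infty})$, as one checks on symbols. The fields of the functions $f\in\cO(U_I)$ are then determined by $[e_n,f(z)]=z^n(\xi_ef)(z)$. Hence $M_I$ does not depend on the order of the root subgroups, and by uniqueness neither does $\varphi_I$.

By our assumption on $p$, each $\fl_J$ is the orthogonal sum of its centre and of simple Lie algebras satisfying the same assumption. Applying the proposition to these and tensoring with $M_J$ gives homomorphisms
\[
\varphi_{IJ}:V_J\to V_I\qquad(I\subset J)
\]
with symbol $\mu_{IJ}^*$. By uniqueness, $\varphi_{IJ}\varphi_J=\varphi_I$. These maps are injective on symbols, because $\mu_{IJ}$ is generically \'etale. We use them to view all the $V_I$ as filtered subalgebras of $V_\emptyset$.

\begin{prop}\label{prop:pc}
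One has $\varphi_{IJ}\circ\iota=\iota\circ\mu_{IJ}^*$.
\end{prop}

\begin{proof}
Suppose first that $I=\emptyset$ and $J=\Pi$, and drop the indices. By \cite[Theorem 3.8]{AW}, $\varphi$ maps the $p$-centre into the $p$-centre. Comparing symbols and conformal weights, we get
\[
\varphi(\iota x)=\iota(\mu^*x+\omega_x)\qquad(x\in\g)
\]
for some $1$-forms $\omega_x$. As before, $\omega_e=0$ for $e\in\fu$. It suffices to show that all the $\omega_x$ vanish, since the statement for derivatives follows by translation.

Let $\beta$ be a positive root. The operator $g_s=\exp(se_{\beta,1})$ is defined on the integral forms of $V$ and $V_\emptyset$, and it commutes with $\varphi$. On $V_\emptyset$ it is the action of the arc $\exp(ste_\beta)$ on the induced module described above. This arc equals $1$ at $t=0$ and preserves the $p$-th power map of $\fu((t))$. Hence $g_s$ fixes the products $\iota(f)\varphi(\iota e)$ and $\iota(f)\iota(b)$, where $f\in\cO(U)$, $e\in\fu$ and $b\in\h$. The element $\iota(\mu^*x)$ is a sum of such products. On the other hand, $g_s$ sends $\iota(\omega_x)=\omega_x^p$ to $(\omega_x+s\,\omega_x(\xi_{e_\beta}))^p$. Taking the coefficient of $s^p$ gives
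\[
\omega_x(\xi_{e_\beta})^p=\varphi\bigl(e_{\beta,1}^{(p)}\iota(x)\bigr).
\]
The vector $e_{\beta,1}^{(p)}\iota(x)\in V$ has conformal weight $0$, so it is a multiple of $\vac$. For $x$ in a Chevalley basis, its $H$-weight forces it to vanish unless $x=f_\beta$. In that case it equals $m(m-1)\cdots(m-p+1)\vac$ with $m=\kappa(e_\beta|f_\beta)\in\Fp$, which is also zero. Thus $\omega_x=0$.

Applied to the factors of $\fl_J$, this proves the statement for all the pairs $(\emptyset,J)$. The case $(I,\Pi)$ follows by composing with the injective map $\varphi_{\emptyset I}$, and the general case follows from it by passing again to the factors of $\fl_J$.
\end{proof}

The ring $\cO(Y_I)$ is generated by $\cO(U_I)$, $\fl_I$ and $\mu_I^*\fu_I$. So the proposition also shows that $\iota$ does not depend on the order of the root subgroups.

\section{A surjectivity criterion}\label{sec:crit}

Fix $I\subset J$ and write $\delta=\delta_{IJ}$. By Proposition \ref{prop:pc} we have a map of $\cO(Y_I)$-modules
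\[
\Phi_{IJ}:A=\cO(Y_I)\otimes_{\cO(Y_J)}V_J\longrightarrow V_I .
\]
The formation of arc spaces commutes with \'etale base change, so
\begin{equation}\label{eq:arcs}
\cO(Y_{I,\infty})[\delta^{-1}]=\cO(Y_I)[\delta^{-1}]\otimes_{\cO(Y_J)}\cO(Y_{J,\infty}).
\end{equation}
Therefore $A[\delta^{-1}]=Z_I[\iota(\delta)^{-1}]\otimes_{Z_J}V_J$. This is a vertex algebra, being a tensor product over a central vertex subalgebra, and $\Phi_{IJ}[\delta^{-1}]$ is a homomorphism of vertex algebras. For $J=\Pi$ it is the map of Theorem \ref{thm:iso}, with $d=\iota(\delta)$.

The ring $\cO(Y_J)$ acts on the polynomial ring $\gr V_J$ by $p$-th powers, and this module has a basis of monomials. Lift it to a basis $(v_j)$ of $V_J$ over $\cO(Y_J)$. We filter the free module $A$ by giving $f\otimes v_j$ the degree $p\deg f+\deg v_j$.

\begin{lem}\label{lem:symb}
\textup{(i)} For $f_j\in\cO(Y_I)$, almost all zero, the degree of $\sum f_jv_j$ in $V_I$ is $\max_j(p\deg f_j+\deg v_j)$. In particular, $\Phi_{IJ}$ is injective.

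\textup{(ii)} For every nonzero $w\in V_I$ there are $n\ge0$ and $w'\in A$ such that $\deg(\delta^nw-\Phi_{IJ}w')<\deg(\delta^nw)$.
\end{lem}

\begin{proof}
The map $\gr\Phi_{IJ}$ is
\[
\cO(Y_I)\otimes_{\cO(Y_J),\mathrm{Fr}}\cO(Y_{J,\infty})\to\cO(Y_{I,\infty}),\qquad f\otimes v\mapsto f^p\,\mu_{IJ}^*v .
\]
It becomes bijective after inverting $\delta$, by \eqref{eq:arcs} and because the relative Frobenius morphism of an \'etale map is an isomorphism. This gives (ii). Since $\gr A$ is free over $\cO(Y_I)$, the map $\gr\Phi_{IJ}$ is injective, which is (i).
\end{proof}

The filtration of $V_I[\delta^{-1}]$ is not bounded below, so (ii) does not imply surjectivity. It does suffice, however, to prove surjectivity generically.

\begin{prop}\label{prop:crit}
If the cokernel of $\Phi_{IJ}$ is a torsion $\cO(Y_I)$-module, then $\Phi_{IJ}[\delta^{-1}]$ is bijective.
\end{prop}

\begin{proof}
Let $q\in\cO(Y_I)$ be a homogeneous irreducible polynomial not dividing $\delta$. We claim that $q$ acts injectively on the cokernel. Let $w\in A$ be nonzero with $\Phi_{IJ}w\in qV_I$. The image of $\sigma(w)$ lies in $q\cdot\gr V_I$, so $\delta^n\sigma(w)\in q\gr A$ for some $n$. As $\gr A$ is free over the factorial ring $\cO(Y_I)$, we get $\sigma(w)\in q\gr A$. We subtract from $w$ an element of $qA$ with the same symbol. Induction on the degree gives $w\in qA$. Since $V_I$ is torsion free, the claim follows.

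The cokernel is graded by conformal weight. So each of its homogeneous elements is killed by a nonzero homogeneous polynomial, whose irreducible factors are homogeneous. By the claim, we may discard the factors which do not divide $\delta$.
\end{proof}

\section{The case of $\mathfrak{sl}_2$}\label{sec:sl2}

In this section $\g=\mathfrak{sl}_2$ and $\ell=\kappa+2\in\Fp^\times$. Recall that $p$ is odd. The Wakimoto homomorphism is
\[
e=a,\qquad h=-2\,{:}ca{:}+b,\qquad f=-{:}c^2a{:}+\kappa\,\partial c+cb,
\]
where $[b_m,b_n]=2\ell m\delta_{m+n,0}$. Here $\delta=b$, and $\mu^*\Delta=b^2$ for $\Delta=h^2+4ef$. Let
\[
\Omega=\sum_r x^r\otimes x_r=e\otimes f+f\otimes e+\tfrac12h\otimes h .
\]
The Sugawara operator $L_{-1}=\ell^{-1}\sum_r\sum_{n\ge0}(x^r)_{-n-1}(x_r)_n$ acts on every smooth module, and $[L_{-1},x_n]=-nx_{n-1}$. Hence $L_{-1}^p$ commutes with $\hat\g$.

Let $\cU$ be the enveloping algebra of $t^{-1}\g[t^{-1}]$, with its derivation $T$. Let $D\in\cU$ be the central element with $D\vac=\iota(\Delta)$. For a $\g$-module $E$, let $\mathbb V(E)=\cU\otimes E$ be the induced $\hat\g$-module.

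\begin{lem}\label{lem:two}
On $\mathbb V(\kk^2)$ one has $(2\ell L_{-1}^p)^2=D$.
\end{lem}

\begin{proof}
For $\lambda\in\Fp$, let $V_\emptyset(\lambda)$ be the $V_\emptyset$-module obtained from $V_\emptyset$ by letting $b_0$ act by $\lambda$. The Sugawara vector is mapped to $(a_{-1}c_{-1}+\frac1{4\ell}b_{-1}^2-\frac1{2\ell}b_{-2})\vac$ \cite[\S6.2]{Fr}. So on $V_\emptyset(\lambda)$ we have
\begin{equation}\label{eq:L}
L_{-1}=T+\frac{\lambda}{2\ell}b_{-1},\qquad L_{-1}^p=\frac{\lambda}{2\ell}(b_{-1}^p-b_{-p}).
\end{equation}
The second formula uses $T^p=0$ and $T^{p-1}(b_{-1})=-b_{-p}$. The fields of the $p$-centre have no negative powers of $z$ on $V_\emptyset(\lambda)$. By Proposition \ref{prop:pc}, $D$ therefore acts by $(b_{-1}^p-b_{-p})^2$. Thus the required identity holds on $V_\emptyset(1)$.

The vectors $1$ and $c_0$ of $V_\emptyset(1)$ are killed by $t\g[[t]]$ and span a copy of $\kk^2$. This gives a map $\mathbb V(\kk^2)\to V_\emptyset(1)$. On symbols it is
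\[
\cO(\g_\infty)^2\to\cO(Y_{\emptyset,\infty}),\qquad (u,v)\mapsto\mu^*u+c\,\mu^*v .
\]
Now $c$ is not a rational function on $\g_\infty$, because $b=h+2ce$ and $b^2=\Delta$ is not a square there. Hence the map is injective, and the lemma follows.
\end{proof}

For $m\ge1$ consider the polynomial
\[
Q(X;D_1,\dots,D_m)=\prod_{\epsilon\in\{\pm1\}^m}\Bigl(X-\sum_i\epsilon_i\sqrt{D_i}\Bigr)\in\mathbb Z[X,D_1,\dots,D_m].
\]

\begin{prop}\label{prop:KZ}
Let $E=(\kk^2)^{\otimes m}$. On $\mathbb V(E)$ one has
\[
Q(2\ell L_{-1}^p;D,\dots,D)=0 .
\]
\end{prop}

\begin{proof}
Let $\partial$ be a derivation of an associative algebra with $\partial^p=0$, and let $B$ be an element acting by left multiplication. By the Leibniz rule, $(\partial+B)^p$ is left multiplication by $\psi(B)=(\partial+B)^p(1)$. This element is a universal noncommutative polynomial in $B,\partial B,\partial^2B,\dots$

We have $L_{-1}(u\otimes v)=Tu\otimes v+\ell^{-1}\sum_r u(x^r)_{-1}\otimes x_rv$. Conjugate by the antipode of $\cU$, which commutes with $T$ and fixes $D$. Then $L_{-1}$ becomes $T+B_E$, where
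\[
B_E=-\ell^{-1}\sum_r(x^r)_{-1}\otimes x_r\in\cU\otimes\End E .
\]
Lemma \ref{lem:two} says that $(2\ell\psi(B_{\kk^2}))^2=D$, and we must prove that $Q(2\ell\psi(B_E);D,\dots,D)=0$.

We separate the $m$ tensor factors. Let $R=(\cU\otimes\End E)[[z_1,\dots,z_m]]$, and let $R'\supset R$ be obtained by inverting the $z_i-z_j$. Write $\partial_i=\partial/\partial z_i$. Let $\tau_z:\cU\to\cU[[z]]$ be the homomorphism given by $t^{-1}\mapsto(t-z)^{-1}$, and put
\[
x[z]=\tau_z(x_{-1})=\sum_{n\ge0}x_{-n-1}z^n .
\]
A superscript $(j)$ denotes the action on the $j$-th factor of $E$. Define $\theta_i:\cU\otimes\End(\kk^2)\to R'$ by letting $\End(\kk^2)$ act on the $i$-th factor and setting
\[
\theta_i(x_{-n})=\tau_{z_i}(x_{-n})+\sum_{j\ne i}\frac{x^{(j)}}{(z_j-z_i)^n}\qquad(n\ge1).
\]
The summands are commuting representations of $t^{-1}\g[t^{-1}]$, so $\theta_i$ is an algebra homomorphism. It satisfies $\theta_iT=\partial_i\theta_i$. Since $\kk^2$ is a restricted module, the terms with $j\ne i$ contribute nothing to the image of $x_{-1}^p-(x^{[p]})_{-p}$. Hence $\theta_i(D)=\tau_{z_i}(D)$.

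Put $C_i=\sum_rx^r[z_i]\,x_r^{(i)}$ and
\[
\nabla_i=\partial_i+\theta_i(B_{\kk^2})=\partial_i-\frac1\ell\Bigl(C_i+\sum_{j\ne i}\frac{\Omega_{ij}}{z_j-z_i}\Bigr).
\]
Then $\nabla_i^p=\theta_i(\psi(B_{\kk^2}))$, and so
\begin{equation}\label{eq:sq}
(2\ell\nabla_i^p)^2=\tau_{z_i}(D).
\end{equation}
The relation $(z-w)\bigl[x[z],x'[w]\bigr]=[x,x'][z]-[x,x'][w]$ and the invariance of $\Omega$ give
\[
(z_i-z_j)[C_i,C_j]+[C_i+C_j,\Omega_{ij}]=0 .
\]
Together with the flatness of the ordinary Knizhnik--Zamolodchikov connection, this shows that the $\nabla_i$ commute. The poles cancel in their sum, so
\[
\sum_i\nabla_i^p=\Bigl(\sum_i\partial_i-\ell^{-1}\sum_iC_i\Bigr)^p
\]
is left multiplication by an element $\Psi$ of $R$. By \eqref{eq:sq},
\[
Q\bigl(2\ell\Psi;\tau_{z_1}(D),\dots,\tau_{z_m}(D)\bigr)=0\quad\text{in } R .
\]
At $z_1=\dots=z_m=0$, the $n$-th derivative of $-\ell^{-1}\sum C_i$ along $\sum\partial_i$ equals $T^nB_E$. So $\Psi$ specializes to $\psi(B_E)$, which proves the proposition.
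\end{proof}

\begin{cor}\label{cor:sl2}
Theorem \ref{thm:iso} holds for $\mathfrak{sl}_2$.
\end{cor}

\begin{proof}
We identify $A$ with its image in $V_\emptyset$. It is a $\hat\g$-submodule containing $1$ and $c^p$. The space $\kk[c]$ of vectors of conformal weight $0$ is killed by $t\g[[t]]$, and $e,h,f$ act on it by $\partial_c$, $-2c\partial_c$, $-c^2\partial_c$. Differentiation identifies the subquotient
\[
\langle1,c,\dots,c^p\rangle/\langle1,c^p\rangle
\]
with the polynomials of degree at most $p-2$, with the action $\partial_c$, $-2c\partial_c-2$, $-c^2\partial_c-2c$. This is $\mathrm{Sym}^{p-2}(\kk^2)$, a quotient of $E=(\kk^2)^{\otimes m}$ for $m=p-2$. We obtain a map $\mathbb V(E)\to V_\emptyset/A$ whose image contains the class of $c$.

By \eqref{eq:L}, $L_{-1}^p$ vanishes on $V_\emptyset$. By Proposition \ref{prop:KZ}, the class of $c$ is therefore killed by
\[
Q(0;D,\dots,D)=D^{2^{m-1}}\prod_\epsilon(\epsilon_1+\dots+\epsilon_m).
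\]
Each sum $\epsilon_1+\dots+\epsilon_m$ is odd and has absolute value less than $p$, so it is nonzero in $\kk$. Since $D$ acts on $V_\emptyset$ as $\delta^2$, we get $c\in A[\delta^{-1}]$. But $A[\delta^{-1}]$ is a vertex subalgebra of $V_\emptyset[\delta^{-1}]$. It contains $c$ and $a=e$, hence also $b=h+2\,{:}ca{:}$. So it is the whole algebra.
\end{proof}

\section{An extension result}\label{sec:ext}

We return to an arbitrary $G$ and write $\alpha$ for the subset $\{\alpha\}$ of $\Pi$. Let $K_I$ be the function field of $Y_I$. The map $\mu_\emptyset$ is the Grothendieck--Springer map restricted to the big cell. Thus $K_\emptyset/K_\Pi$ is a Galois extension with group $W$, the fixed field of the simple reflection $s_\alpha$ is $K_\alpha$, and $W$ commutes with dilations. For these facts, and for those on the adjoint quotient used below, see \cite[\S\S7, 13]{Ja}.

\begin{lem}\label{lem:codim}
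The complement of the open set $\g^\circ=\bigcup_{\alpha\in\Pi}\mu_\alpha(\{\delta_\alpha\ne0\})$ has codimension at least two in $\g$.
\end{lem}

\begin{proof}
The $W$-translates of the big cell cover the flag variety. So among the Borel subalgebras containing a given regular semisimple element, one lies in the big cell. Hence $\g^\circ$ contains all regular semisimple elements.

It remains to see that $\g^\circ$ meets each irreducible component $S$ of the discriminant hypersurface. The fibres of $\g\to\h/W$ all have the same dimension. Hence $S$ contains an element whose semisimple part has a centralizer of semisimple rank one. Since $S$ is $G$-stable, we may assume that this centralizer is $\fl_\alpha$ with $\alpha$ simple. The element is then some $x\in\fl_\alpha$ with $\delta_\alpha(1,x)\ne0$, so it lies in $\g^\circ$.
\end{proof}

\begin{prop}\label{prop:cap}
Inside $V_\emptyset$ one has $\bigcap_{\alpha\in\Pi}V_\alpha=V$.
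\end{prop}

\begin{proof}
We first prove the statement for symbols. Let $f\in\cO(Y_{\emptyset,\infty})$ belong to every $\cO(Y_{\alpha,\infty})$. By \eqref{eq:arcs}, the function field of $Y_{I,\infty}$ is $K_I\otimes_{K_\Pi}\kk(\g_\infty)$. So $f$ is fixed by all the $s_\alpha$, and it is a rational function on $\g_\infty$. Write $f=f_1/f_2$, with $f_1,f_2$ coprime polynomials on a finite jet space $\g\times\mathbb A^n$.

Suppose that $f_2$ is not constant. By Lemma \ref{lem:codim}, there is an arc centred in $\g^\circ$ at which $f_2=0$ and $f_1\ne0$. It lifts to some $Y_{\alpha,\infty}$, since $\mu_\alpha$ is \'etale on $\{\delta_\alpha\ne0\}$. This contradicts the identity $f_1=ff_2$ on $Y_{\alpha,\infty}$. Hence $f\in\cO(\g_\infty)$.

Now let $w$ be a nonzero element of $\bigcap V_\alpha$. By the above, some $v\in V$ has the same symbol. Then $w-v$ lies in $\bigcap V_\alpha$ and has smaller degree. We conclude by induction.
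\end{proof}

\section{The Kac--Weisfeiler theorem}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:iso}}
Put $K=K_\emptyset$ and $\mathcal E=K\otimes_{\cO(Y_\emptyset)}V_\emptyset$. The degree extends to a function $\mathcal E\setminus\{0\}\to\mathbb Z$ by $\deg(f^{-1}w)=\deg w-p\deg f$. By Lemma \ref{lem:symb}(i), for every $I$ we have inclusions
\begin{equation}\label{eq:incl}
K\otimes_{\cO(\g)}V\subset K\otimes_{\cO(Y_I)}V_I\subset\mathcal E .
\end{equation}
We shall show that they are equalities.

\subsubsection{The action of the Weyl group}
For $\alpha\in\Pi$, the algebra $V(\fl_\alpha)$ is the tensor product of the vertex algebra of the centre of $\fl_\alpha$ and an affine vertex algebra of $\mathfrak{sl}_2$. For the latter, $\ell=(\kappa+h^\vee)(e_\alpha|f_\alpha)\in\Fp^\times$. Corollary \ref{cor:sl2} therefore gives
\[
\mathcal E=K\otimes_{\cO(Y_\alpha)}V_\alpha .
\]
Let $\tilde s_\alpha$ be the semilinear involution $s_\alpha\otimes1$ of this space. It fixes $V$ pointwise. It also preserves the degree. Indeed, $s_\alpha$ preserves the degree on $K$ because it commutes with dilations, and Lemma \ref{lem:symb}(i) computes the degree in a basis of $V_\alpha$.

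Let $\Gamma$ be the group generated by the $\tilde s_\alpha$. Its action on scalars is a surjection $\Gamma\to W$. Let $\gamma$ be in the kernel. Then $\gamma$ is $K$-linear, so it fixes $K\otimes V$ pointwise. Let $w\in\mathcal E$ and $n\ge0$. Repeated use of Lemma \ref{lem:symb}(ii) gives $w'\in K\otimes V$ with $\deg(w-w')<-n$, where $\deg0=-\infty$. Then
\[
\gamma w-w=\gamma(w-w')-(w-w')
\]
has degree less than $-n$. As $n$ is arbitrary, $\gamma w=w$. Thus $\Gamma\simeq W$.

\subsubsection{Descent}
By Galois descent, $\mathcal E$ is spanned over $K$ by its $\Gamma$-invariant vectors. Such a vector $w$ lies in $K_\alpha\otimes_{\cO(Y_\alpha)}V_\alpha$ for every $\alpha$. Since $K_\alpha$ is finite over $K_\Pi$, it is obtained from $\cO(Y_\alpha)$ by inverting the nonzero elements of $\cO(\g)$. So there is a nonzero $f\in\cO(\g)$ such that $fw\in V_\alpha$ for all $\alpha$. By Proposition \ref{prop:cap}, $fw\in V$.

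Hence the inclusions \eqref{eq:incl} are equalities. In particular $\Phi_{I\Pi}$ becomes surjective after tensoring with $K$ over $\cO(Y_I)$, so its cokernel is torsion. Proposition \ref{prop:crit} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $I$ be the subset of $\Pi$ corresponding to $P$. The rule
\[
\iota(\partial^{(n)}f)\longmapsto\bigl(\partial_z^{(n)}f(y)\bigr)^p,\qquad f\in\cO(Y),
\]
defines a $\kk$-algebra homomorphism $\mathrm{ev}_y:Z'\to F$ which intertwines $T^{(n)}$ and $\partial_z^{(n)}$. Since $\mathrm{ev}_y(d)=\delta(\nu)^p$ is nonzero and $F$ is a field, it extends to $Z'[d^{-1}]$. In other words, $y$ defines a one-dimensional module over the commutative vertex algebra $Z'[d^{-1}]$. Let $\mathcal C$ be the category of $V_I[d^{-1}]$-modules on which the fields of $Z'[d^{-1}]$ act through $\mathrm{ev}_y$.

Let $X$ be an object of $\Mod_\chi(\hat\g)$, that is, a $V$-module with $p$-character $\chi$. By Proposition \ref{prop:pc}, $Z$ acts on $X$ through the restriction of $\mathrm{ev}_y$. So $X$ is a module over $Z'[d^{-1}]\otimes_ZV$, on which the field of $\zeta\otimes v$ is $\mathrm{ev}_y(\zeta)$ times the field of $v$. This is the only extension of the action of $V$ for which $Z'[d^{-1}]$ acts through $\mathrm{ev}_y$, and all $V$-linear maps respect it. By Theorem \ref{thm:iso}, restriction $\mathcal C\to\Mod_\chi(\hat\g)$ is an isomorphism of categories.

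The same argument, applied to $V_I[d^{-1}]=Z'[d^{-1}]\otimes_{Z'}V_I$, identifies $\mathcal C$ with the category of $V_I$-modules with $p$-character $y=(\eta,\nu)$. Apply Lemma \ref{lem:SvN} to the pairs
\[
(a_{\alpha,n},c_{\alpha,-n})\quad(n\ge0),\qquad(-c_{\alpha,n},a_{\alpha,-n})\quad(n>0).
\]
Its hypothesis on the scalars holds because the coordinates of $\eta$ are Laurent series. The lemma provides the module $M_\eta$. It also shows that a $V_I$-module with $p$-character $y$ is canonically of the form $M_\eta\otimes N$, where $N$ is its space of vacuum vectors. As $\hat\fl$ commutes with the Weyl algebra, $N$ is an object of $\Mod_\nu(\hat\fl)$. This gives a quasi-inverse of the functor in the theorem. \qed

\begin{rem}\label{rem:conj}
Suppose that $\chi=\Ad(g)\nu$ with $g\in G(F)$, $\nu\in\fl(F)$ and $\delta(\nu)\neq0$. The $G(\kk)$-translates of $UP^-$ cover $G$, so $g=g_0uq$ with $g_0\in G(\kk)$, $u\in U(F)$ and $q\in P^-(F)$. Then $\Ad(g_0^{-1})\chi=\mu(u,\Ad(q)\nu)$, and the Levi component of $\Ad(q)\nu$ is $L(F)$-conjugate to $\nu$. Thus the theorem applies to $\chi$ after twisting by $g_0$.
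\end{rem}

\begin{rem}
The hypothesis on $\delta(\nu)$ cannot be dropped. For the Borel subgroup and $y=(1,0)\in U\times\fp^-$, the module $M_\eta\otimes\pi_0$ is graded by conformal weight. Its part of weight $0$ has dimension $p^{\dim U}$ and meets the submodule generated by the vacuum in a line. So this module is reducible.
\end{rem}

\subsection{Proof of Corollary \ref{cor:class}}
The form defining $\hat\h$ is non-degenerate. Let $(h^i)$ be the basis dual to $(h_i)$ for this form. For $n>0$ prime to $p$, the pairs $(h_{i,n},n^{-1}h^i_{-n})$ satisfy the relations of Lemma \ref{lem:SvN}, and the remaining modes $h_{i,pn}$ are central. The lemma gives the existence and uniqueness of $\pi_\lambda$, and shows that its endomorphisms are scalars. Its $p$-character is $\nu$ exactly when \eqref{eq:AS} holds.

Conversely, consider an irreducible smooth $\hat\h$-module with scalar endomorphisms. The central elements $h_{i,n}^p$ ($p\nmid n$) and $h_{i,pn}$ act on it by scalars, which vanish for large $n$. So it is $\pi_\lambda$ for a unique $\lambda$. Theorem \ref{thm:main} transfers these statements to $\hat\g$.

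Finally, an irreducible smooth module has countable dimension. If $\kk$ is uncountable, its endomorphisms are scalars by Dixmier's form of Schur's lemma. \qed

\section{The remaining cases}\label{sec:open}

Section \ref{sec:sl2} uses both $\ell\ne0$ and $\ell\in\Fp$, so our results do not cover the critical level or levels outside $\Fp$. As in finite dimension, Theorem \ref{thm:main} gives no reduction for a nilpotent $p$-character. Since $F$ is not algebraically closed, there are also semisimple $p$-characters whose centralizer is a Levi subalgebra only over a ramified extension of $F$. For these it is natural to ask the following.

\begin{question}
Let $\chi\in\g(F)$ be semisimple. Is $\Mod_\chi(\hat\g)$ equivalent to a category of smooth modules over a central extension of the centralizer of $\chi$, which is a twisted loop algebra?
\end{question}

\section{Appendix}

The following form of the Stone--von Neumann theorem is standard.

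\begin{lem}\label{lem:SvN}
Let $\mathcal A$ be the algebra generated by a family of pairs $(P_i,Q_i)$, with $[P_i,Q_i]=1$ and all other commutators zero. Let $u_i,v_i\in\kk$, with $u_i=0$ for almost all $i$. Let $X$ be an $\mathcal A$-module on which $P_i^p=u_i^p$ and $Q_i^p=v_i^p$, and in which each vector is killed by almost all the $P_i$. Put
\[
X^{\mathrm{vac}}=\bigcap_i\ker(P_i-u_i),\qquad S=\kk[(Q_i)_i]/\bigl((Q_i-v_i)^p\bigr)_i,
\]
and let $P_i$ act on $S$ by $u_i+\partial/\partial Q_i$. Then the natural map $S\otimes X^{\mathrm{vac}}\to X$ is an isomorphism. In particular $S$ is the only irreducible module of this kind, and $\End_{\mathcal A}S=\kk$.
\end{lem}

\begin{proof}
Replacing $P_i$ and $Q_i$ by $P_i-u_i$ and $Q_i-v_i$, we may assume that all the scalars vanish. Each pair then generates a matrix algebra of size $p$, with simple module $\kk[Q_i]/(Q_i^p)$. For a finite set $\Sigma$ of indices, let $X_\Sigma$ be the subspace killed by all $P_i$ with $i\notin\Sigma$. It is a module over the matrix algebra generated by the pairs indexed by $\Sigma$. Hence
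\[
X_\Sigma=\bigl(\kk[Q_i:i\in\Sigma]/(Q_i^p)\bigr)\otimes X^{\mathrm{vac}} .
\]
Since $X$ is the union of the $X_\Sigma$, the map is an isomorphism. The last assertions follow because $S^{\mathrm{vac}}$ is a line.
\end{proof}

\end{document}
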